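\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[left=30mm,top=30mm,right=30mm,bottom=30mm]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
{\theoremstyle{remark}\newtheorem{remark}[lemma]{Remark}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbf{k}}
\newcommand{\G}{\mathcal G}
\newcommand{\Fitt}{\operatorname{Fitt}}

\begin{document}

\title[Jacobian blowup fails to resolve singularities]{Jacobian blowup fails to resolve singularities\\ in dimensions two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words}: Resolution of singularities, Jacobian ideal, Nash blowup, Toric varieties.}

\begin{abstract}
We prove that repeatedly blowing up the singular locus, with the scheme structure given by the Jacobian ideal, does not resolve singularities in characteristic zero. The procedure fails in every dimension at least two, and already for the rational double point $xy=z^{10}$. Jacobian ideals of bounded higher order do not repair it for surfaces, and normalization does not repair it in dimensions four and higher.
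\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subseteq\A^e$ be an algebraic variety of dimension $d$ over a field $\K$. The minors of size $e-d$ of the Jacobian matrix of the equations of $X$ generate the \emph{Jacobian ideal}
\[
J_X=\Fitt_d(\Omega_X)\subseteq\mathcal O_X\,,
\]
which is independent of the embedding and defines the singular locus. We call the blowup of $J_X$ the \emph{Jacobian blowup} of $X$, and its normalization the \emph{normalized Jacobian blowup}. More generally, let $\mathcal P^m_X$ be the sheaf of principal parts of order $m\geq1$, which has rank $r=\binom{m+d}{d}$. The \emph{Jacobian blowup of order $m$} is the blowup of $\Fitt_r(\mathcal P^m_X)$. For $m=1$ this ideal is $J_X$.

The Jacobian blowup dominates the Nash blowup, by a lemma of J.~Lipman \cite[Lemma~1]{Lip}, and the two agree for local complete intersections \cite{Nob}; see also \cite{dFD}. In characteristic zero, A.~Nobile's theorem \cite{Nob} therefore shows that the Jacobian blowup of a singular variety is never an isomorphism. In particular, its iteration resolves curves.

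J.~G.~Semple and J.~Nash proposed to resolve singularities by iterated Nash blowups \cite{Sem,Spi}. With normalization this succeeds for surfaces in characteristic zero, by work of H.~Hironaka and M.~Spivakovsky \cite{Hir,Spi}. Recently F.~Castillo, D.~Duarte, M.~Leyton-\'Alvarez and A.~Liendo found counterexamples, in dimensions four and higher for both versions \cite{CDLL4} (see also \cite{LPR}), and in dimension three for the non-normalized one \cite{CDLL3}.

These examples leave open whether another blowup built from derivatives could succeed. Candidates in the literature include higher Nash blowups \cite{Yas} and the blowup of the module of derivations \cite{BCR}. The most direct one is to blow up the singular scheme itself. It records the equations of $X$ as well as its tangent spaces, and the two procedures can diverge as soon as one leaves the class of local complete intersections. We know of no earlier answer to whether it resolves singularities, in any dimension greater than one. We show that it fails in the lowest possible dimension, and on simple singularities.

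\begin{theorem*}
Let $\K$ be a field.
\begin{enumerate}
\item[$(i)$] Suppose that $\operatorname{char}\K=0$. For every $d\geq2$ and $n\geq9$, no iteration of the Jacobian blowup resolves the $d$-dimensional singularity
\[
A_n\colon\quad x_1x_2+x_3^2+\dots+x_d^2=z^{n+1}\,.
\]
\item[$(ii)$] Suppose that $\operatorname{char}\K=0$, and let $\ell\geq1$. No sequence of Jacobian blowups of orders at most $\ell$ resolves the surface $w^2=x^{4\ell}y^{8\ell+1}$. The order may change from step to step.
\item[$(iii)$] Suppose that $\K$ is algebraically closed and $\operatorname{char}\K\neq3$. For every $d\geq4$ there is a normal singular affine variety of dimension $d$ that is isomorphic to an open subset of its normalized Jacobian blowup.
\end{enumerate}
\end{theorem*}

The counterexamples of \cite{CDLL4,CDLL3} are periodic. Those in $(i)$ are of a different kind: the singularities become arbitrarily bad. If $F_0=0,F_1=1,F_2=1,\dots$ are the Fibonacci numbers, then after $2i+8$ Jacobian blowups the surface $xy=z^{10}$ has the affine chart
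\begin{equation}\label{eq:fib}
w^2=x^{4+F_i}\,y^{8+F_{i+1}}\,.
\end{equation}
The surfaces in $(i)$ and $(ii)$ belong to the family $z^p=x^qy^r$, which V.~Rebassoo resolved by non-normalized Nash blowups \cite{Reb} (see also \cite{Dua}). Thus replacing each Nash blowup by a modification that dominates it can destroy termination.

All the proofs are toric and need no computer. The Jacobian ideal of a toric variety is monomial, and its generators are known from \cite{GS,GPT}; see also \cite{Tho,HHM}. In Section~\ref{sec:toric} we turn this fact into a description of charts, which extends the one used in \cite{CDLL3} for the Nash blowup and applies to every order. The theorem is proved in Section~\ref{sec:proof}. The varieties in $(iii)$ are those of \cite{CDLL4}; what we add there is that their periodic charts are also charts of the Jacobian blowup. In Section~\ref{sec:remarks} we show that normalization does restore termination for toric surfaces, and we list the cases that we do not settle.

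\section{The Jacobian blowup of an affine toric variety}\label{sec:toric}

Let $M$ be a lattice and let $S\subset M$ be a finitely generated semigroup that contains $0$ and generates $M$ as a group. We write $R=\K[S]=\bigoplus_{h\in S}\K\chi^h$ and $X(S)=\operatorname{Spec}R$. This toric variety need not be normal. Angle brackets denote the semigroup generated by a set.

Let $E$ be an $M$-graded $R$-module of rank $r$, presented by homogeneous generators $e_1,\dots,e_q$ and a possibly infinite set of homogeneous relations
\[
\rho=\sum_{i=1}^q c_i\,\chi^{\deg\rho-\deg e_i}\,e_i\,,\qquad c_i\in\K\,.
\]
We call $\bar\rho=\sum c_ie_i\in V=\K^q$ the \emph{symbol} of $\rho$, and we let $W\subseteq V$ be the span of the symbols. Then $V/W$ is the fiber of $E$ at the identity of the torus. The matrix of relations is obtained from the matrix of symbols by multiplying rows and columns by monomials, so $\dim W=q-r$.

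Choose a set $A$ of generators whose classes form a basis of $V/W$, and a set $B$ of relations whose symbols form a basis of $W$. Define
\begin{align*}
\G_A&=\big\{\deg e_i-\deg e\mid e\in A\text{ occurs in the expansion of the class of }e_i\big\},\\
\G_B&=\big\{\deg\rho-\deg\rho'\mid\rho'\in B\text{ occurs in the expansion of }\bar\rho\big\},
\end{align*}
where $e_i$ runs over all generators and $\rho$ over all relations. Put $S_A=\langle S,\G_A\rangle$ and $S_{A,B}=\langle S,\G_A,\G_B\rangle$.

\begin{lemma}\label{lem:chart}
The variety $X(S_{A,B})$ is an affine open subset of the blowup of $\Fitt_r(E)$.
\end{lemma}

\begin{proof}
The ideal $\Fitt_r(E)$ is generated by the minors of size $q-r$. Such a minor is specified by a set $B'$ of $q-r$ relations and the set $A'$ of the $r$ generators that are left out. It equals
\[
c\cdot\chi^{\deg A'+\deg B'-\sum_i\deg e_i}\,,
\]
where the degree of a set is the sum of the degrees of its elements, and $c$ is the corresponding minor of the matrix of symbols. That matrix has rank $q-r$, so $c\neq0$ exactly when $A'$ is a basis of $V/W$ and $B'$ is a basis of $W$. Hence the chart of the minor $(A,B)$ is defined by the semigroup generated by $S$ and the vectors $\deg A'-\deg A$ and $\deg B'-\deg B$, for all bases $A'$ and $B'$.

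Exchanging a single element of $A$ produces every nonzero vector of $\G_A$. Conversely, the matrix expressing a basis $A'$ in terms of $A$ has nonzero determinant. A nonzero term of this determinant gives a bijection $f\colon A'\to A$ such that $f(e)$ occurs in the expansion of $e$. So $\deg A'-\deg A$ is a sum of elements of $\G_A$. The same argument applies to $B$.
\end{proof}

For the Jacobian blowup we take $E=\Omega_R$. Let $h_1,\dots,h_q$ generate $S$, and choose binomials generating the kernel of the map $\K[x_1,\dots,x_q]\to R$, $x_i\mapsto\chi^{h_i}$. The generators of $E$ are the $d\chi^{h_i}$, of degree $h_i$. A binomial $x^\alpha-x^\beta$ gives a relation of degree $\sum\alpha_ih_i$ with symbol $\alpha-\beta$. We have $V/W=M\otimes\K$, so $A$ is a subset of $\{h_1,\dots,h_q\}$ that is a basis of $M\otimes\K$. The variety $X(S_A)$ is then the chart of the Nash blowup described in \cite[Section~1]{CDLL4}. The whole difference between the two blowups lies in the set $\G_B$.

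\section{Proof of the Theorem}\label{sec:proof}

Jacobian blowups of every order commute with restriction to open subsets, so it is enough to follow one singular chart at each step. Moreover, $J_{X\times\A^s}$ is the pullback of $J_X$. Thus the Jacobian blowup, normalized or not, commutes with products by affine spaces.

Until the proof of $(iii)$ we assume $\operatorname{char}\K=0$. Let $a,b\geq0$ be integers, not both even. Let $u,v$ be a basis of $\mathbb Q^2$, and put
\[
g=\tfrac12(au+bv)\,,\qquad M=\Z u+\Z v+\Z g\,.
\]
For $j\geq0$ we define
\[
T_j(a,b)=\langle u,v,g_0,\dots,g_j\rangle\,,\qquad\text{where}\quad g_i=g-iu-(j-i)v\,.
\]
We write $x=\chi^u$, $y=\chi^v$, $w_i=\chi^{g_i}$ and $\varepsilon=v-u$, so that $g_i=g_0+i\varepsilon$. The semigroup $T_0(a,b)$ defines the surface
\[
Y(a,b)\colon\quad w^2=x^ay^b\,,
\]
which is singular when $a+b\geq2$. Since $2(g-sv)=(b-2s)\varepsilon+(a+b-2s)u$, we have
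\begin{equation}\label{eq:change}
X\big(\langle\varepsilon,u,g-sv\rangle\big)\cong Y(b-2s,\,a+b-2s)\qquad\text{for integers }0\leq s\leq b/2\,.
\end{equation}
The new exponents are again not both even.

The first lemma leads from the singularities $A_n$ into this family.

\begin{lemma}\label{lem:entry}
For $n\geq3$, the second iteration of the Jacobian blowup of the $d$-dimensional singularity $A_n$ has an open subset isomorphic to $Y(n-3,n-2)\times\A^{d-2}$.
\end{lemma}

\begin{proof}
The Jacobian ideal is $(x_1,\dots,x_d,z^n)$. On the chart of $x_1$, put $t_i=x_i/x_1$ for $i\geq3$. As $x_2/x_1=z^{n+1}/x_1^2-\sum t_i^2$, the coordinate ring of this chart is
\[
\K\big[\,z^{n+1}/x_1^2,\ z,\ z^n/x_1,\ x_1\,\big][t_3,\dots,t_d]\,,
\]
where $x_1,z,t_3,\dots,t_d$ are algebraically independent. Let $u$ and $v$ be the exponents of the first two monomials, and let $g=\frac12(u+(n+1)v)$. The other two monomials have exponents $g-v$ and $g-u$. So the chart is $X(T_1(1,n+1))\times\A^{d-2}$.

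The ideal of $X(T_1(1,n+1))$ is generated by
\[
\rho_0=xw_1-yw_0\,,\qquad\rho_1=w_0^2-xy^{n-1}\,,\qquad\rho_2=w_0w_1-y^n\,.
\]
Indeed, replacing the first term of one of these binomials by the second lowers the pair of exponents of $(w_1,w_0)$ lexicographically. Hence every monomial reduces to $x^iy^j$, to $x^iy^jw_0$, or to $y^jw_1^l$ with $l\geq1$. The $u$-coordinates of their degrees are $i$, $i+\frac12$ and $-\frac l2$, so these monomials have pairwise distinct degrees.

The degrees of $\rho_0,\rho_1,\rho_2$ are $g$, $2g-2v$ and $2g-u-v$, and $\bar\rho_2=\bar\rho_0+\bar\rho_1$. For $A=\{u,v\}$ and $B=\{\rho_0,\rho_1\}$ we get
\[
\G_A=\{0,\ g-2v,\ g-u-v,\ g-2u\}\,,\qquad\G_B=\{0,\ g-u-v,\ \varepsilon\}\,.
\]
Therefore $S_{A,B}=\langle\varepsilon,u,g-2v\rangle$, and we conclude by Lemma~\ref{lem:chart} and \eqref{eq:change}.
\end{proof}

The second lemma shows that the family reproduces itself every two steps, whatever the orders.

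\begin{lemma}\label{lem:step}
Let $m\geq1$.
\begin{enumerate}
\item If $a,b\geq2m$, the Jacobian blowup of order $m$ of $Y(a,b)$ has $X(T_m(a,b))$ as an open subset.
\item Let $j\geq1$ and $s=j+m$. If $a\geq2j$ and $b\geq2s$, the Jacobian blowup of order $m$ of $X(T_j(a,b))$ has $Y(b-2s,\,a+b-2s)$ as an open subset.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both statements together, with $j=0$ in the first. Let $S=T_j(a,b)$ and $R=\K[S]$.

\smallskip
\emph{A presentation.} Since $a,b\geq2j$, every product $w_iw_l$ is a monomial in $x,y$. So $R=\K[x,y]\oplus I$, where $I$ is the $\K[x,y]$-module generated by the $w_i$. It is isomorphic to $(x,y)^j$, hence presented by the relations $xw_i=yw_{i-1}$ for $1\leq i\leq j$.

Recall that $\mathcal P^m_R=(R\otimes_\K R)/\Delta^{m+1}$, where $\Delta$ is the ideal of the diagonal and $R$ acts on the left factor. Write $\delta f=1\otimes f-f\otimes1$ and $\omega_i=1\otimes w_i$. For $\alpha\in\Z_{\geq0}^2$, put $\delta^\alpha=(\delta x)^{\alpha_1}(\delta y)^{\alpha_2}$ and $|\alpha|=\alpha_1+\alpha_2$. We identify $\alpha$ with $\alpha_1u+\alpha_2v$, and we order multi-indices componentwise. The ideal $\Delta^{m+1}$ is spanned over $R$ by the monomials of degree at least $m+1$ in $\delta x$, $\delta y$ and the $\delta w_i$.

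It follows that $\mathcal P^m_R$ has generators $\delta^\alpha$ and $\delta^\alpha\omega_i$ for $|\alpha|\leq m$, of degrees $\alpha$ and $\alpha+g_i$, subject to the relations
\begin{align*}
\sigma_{\alpha,i}&=\delta^\alpha\big((x+\delta x)\,\omega_i-(y+\delta y)\,\omega_{i-1}\big), && 1\leq i\leq j,\\
\pi_{\alpha;i_1,\dots,i_t}&=\delta^\alpha(\omega_{i_1}-w_{i_1})\cdots(\omega_{i_t}-w_{i_t}), && t\geq m+1-|\alpha|.
\end{align*}
Here terms $\delta^\beta$ with $|\beta|>m$ are dropped. In the second line we expand the product and replace pairs $\omega_i\omega_l$ by the corresponding monomials in $x+\delta x$ and $y+\delta y$, pairing the factors in any way. The degrees of these relations are $\alpha+u+g_i$ and $\alpha+g_{i_1}+\dots+g_{i_t}$. For $|\alpha|=m$ we have $\sigma_{\alpha,i}=x\,\pi_{\alpha;i}-y\,\pi_{\alpha;i-1}$, so we keep $\sigma_{\alpha,i}$ only when $|\alpha|<m$.

\smallskip
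\emph{The set $A$.} Let $\Lambda=\K[\delta x,\delta y]/(\delta x,\delta y)^{m+1}$, so that $V=\Lambda\oplus\Lambda\omega_0\oplus\dots\oplus\Lambda\omega_j$. The space $V/W$ consists of the $m$-jets of functions at the identity of the torus, where $x-1$ and $y-1$ are local parameters. Hence $V/W=\Lambda$, and $A=\{\delta^\alpha\}$ is a basis. If $g_i=p_iu+q_iv$, the class of $\omega_i$ is $(1+\delta x)^{p_i}(1+\delta y)^{q_i}$. Therefore
\begin{equation}\label{eq:GA}
\G_A=\{0\}\cup\Big\{g_i-\gamma\ \Big|\ 0\leq i\leq j,\ |\gamma|\leq m,\ \tbinom{p_i}{\gamma_1}\tbinom{q_i}{\gamma_2}\neq0\Big\}.
\end{equation}

\smallskip
\emph{The set $B$.} As $V=\Lambda\oplus W$, we may identify $W$ with $\bigoplus_i\Lambda\omega_i$ by projection. For $|\beta|\leq m$ and $0\leq i\leq j$, define the relation
\[
\rho_{\beta,i}=
\begin{cases}
\delta^\beta(\omega_0-w_0)^{m+1-|\beta|}&\text{if }i=0,\\
\delta^\beta(\omega_i-w_i)&\text{if }i\geq1\text{ and }|\beta|=m,\\
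\sigma_{\beta,i}&\text{if }i\geq1\text{ and }|\beta|<m.
\end{cases}
\]
Its projected symbol involves only terms $\delta^{\beta'}\omega_{i'}$ with $\beta'\geq\beta$ and $i'\leq i$. The coefficient of $\delta^\beta\omega_i$ is $(-2)^{m-|\beta|}$ in the first case and $1$ in the other two. By triangularity, the $\rho_{\beta,i}$ form a basis $B$ of $W$. For the same reason, the expansion of $\pi=\pi_{\alpha;i_1,\dots,i_t}$ involves only those $\rho_{\beta,i}$ with $\beta\geq\alpha$ and $i\leq\max(i_1,\dots,i_t)$.

Consider such a pair, and put $\gamma=\beta-\alpha$ and $c=i_1+\dots+i_t-i\geq0$. In the three cases, $\deg\pi-\deg\rho_{\beta,i}$ equals respectively
\[
(t-m-1+|\beta|)\,g_0-\gamma+c\varepsilon\,,\qquad (t-1)\,g_0-\gamma+c\varepsilon\,,\qquad(t-1)\,g_0-(\gamma+u)+c\varepsilon\,.
\]
Because $t\geq m+1-|\alpha|$, the coefficient of $g_0$ is at least $|\gamma|$ in the first two cases, and at least $|\gamma|+1$ in the third. The relations $\sigma_{\alpha,i}$ that we kept all belong to $B$. Hence
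\begin{equation}\label{eq:GB}
\G_B\subset\langle g_0,\ g_0-u,\ g_0-v,\ \varepsilon\rangle\,,
\end{equation}
and $\varepsilon$ can be omitted when $j=0$, since then $c=0$.

When $j\geq1$, the vector $\varepsilon$ does lie in $\G_B$. To see this, take $|\alpha|=m-1$. Up to terms of order $m$ in $\delta x,\delta y$, the projected symbols of $\pi_{\alpha;0,1}$, $\rho_{\alpha,0}$ and $\rho_{\alpha,1}$ are
\[
-\delta^\alpha(\omega_0+\omega_1)\,,\qquad-2\,\delta^\alpha\omega_0\,,\qquad\delta^\alpha(\omega_1-\omega_0)\,.
\]
So $\rho_{\alpha,0}$ occurs in the expansion of $\pi_{\alpha;0,1}$ with coefficient $1$, and their degrees differ by $g_1-g_0=\varepsilon$.

\smallskip
\emph{Conclusion.} In (1) we have $p_0,q_0\geq m$, so none of the binomial coefficients in \eqref{eq:GA} vanishes. Thus $S_A=T_m(a,b)$, and this semigroup contains $\G_B$ by \eqref{eq:GB}. In (2) we have $q_0=b/2-j\geq m$, so $\G_A$ contains $g_0-mv=g-sv$. For $|\gamma|\leq m$,
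\[
g_i-\gamma=(g-sv)+(i+\gamma_1)\,\varepsilon+(m-|\gamma|)\,v\,.
\]
Together with \eqref{eq:GB} and $\varepsilon\in\G_B$, this gives $S_{A,B}=\langle\varepsilon,u,g-sv\rangle$. Both statements now follow from Lemma~\ref{lem:chart} and \eqref{eq:change}.
\end{proof}

\subsection*{Proof of $(i)$}

Suppose that $a\geq2$ and $b\geq4$. By Lemma~\ref{lem:step}, the second iteration of the Jacobian blowup of $Y(a,b)$ has the chart $Y(\Phi(a,b))$, where
\[
\Phi(a,b)=(b-4,\ a+b-4)\,.
\]
For $n=9$, Lemma~\ref{lem:entry} gives the starting pair $(6,7)$, and
\[
(6,7)\longmapsto(3,9)\longmapsto(5,8)\longmapsto(4,9)=(4+F_0,\ 8+F_1)\,.
\]
Since $\Phi(4+F_i,\,8+F_{i+1})=(4+F_{i+1},\,8+F_{i+2})$, the inequalities $a\geq2$ and $b\geq4$ hold along the whole orbit. This proves \eqref{eq:fib}. For $n>9$ the starting pair $(n-3,n-2)$ is larger in both coordinates. As $\Phi$ preserves the componentwise order, the inequalities hold along its orbit too. So every even iteration is singular. A smooth variety is its own Jacobian blowup, hence every iteration is singular.

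\subsection*{Proof of $(ii)$}

Suppose that $a\geq4\ell$ and $b\geq8\ell$, and apply to $Y(a,b)$ two Jacobian blowups of orders $m,m'\leq\ell$. By Lemma~\ref{lem:step} the result has the chart $Y(b-2s,\,a+b-2s)$, with $s=m+m'\leq2\ell$. Its exponents satisfy $b-2s\geq4\ell$ and $a+b-2s\geq8\ell$. Starting from $(4\ell,8\ell+1)$, we obtain by induction a singular chart after any even number of steps, and we conclude as before.

\subsection*{Proof of $(iii)$}

Taking products with affine spaces, we may assume $d=4$. Suppose first that $\operatorname{char}\K\neq2,3$. Let $S\subset\Z^4$ be generated by the columns $h_1,\dots,h_7$ of
\[
\left[\begin{array}{rrrrrrr}
1&0&0&0&2&1&1\\
0&1&0&0&3&3&2\\
0&0&1&0&-2&-1&-1\\
0&0&0&1&-1&-1&0
\end{array}\right],
\]
and let $A=\{h_1,h_2,h_3,h_5\}$. We use the following facts from \cite[Section~2]{CDLL4}. The variety $X(S)$ is normal and singular, and $S_A\cong S$. The semigroup $S_A$ contains
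\begin{equation}\label{eq:known}
h_4-h_3\,,\quad h_6-h_3\,,\quad h_7-h_1\,,\quad h_7-h_2\,,\quad h_7-h_3\,.
\end{equation}
The ideal of $X(S)$ is generated by
\begin{gather*}
\rho_1=x_1x_6-x_3x_5\,,\qquad\rho_2=x_4x_6-x_2x_7\,,\qquad\rho_3=x_3x_7-x_1x_2^2\,,\\
\rho_4=x_6x_7-x_2^2x_5\,,\qquad\rho_5=x_7^2-x_2x_4x_5\,;
\end{gather*}
the sixth binomial listed there equals $x_1\rho_2-x_4\rho_1$.

We have $\bar\rho_4=\bar\rho_1+\bar\rho_3$ and $\bar\rho_5=\bar\rho_1-\bar\rho_2+\bar\rho_3$, so $B=\{\rho_1,\rho_2,\rho_3\}$ is a basis. The five degrees are $h_1+h_6$, $h_2+h_7$, $h_3+h_7$, $h_6+h_7$ and $2h_7$. Hence
\[
\G_B=\{0,\ h_7-h_1,\ h_6-h_3,\ 2h_7-h_1-h_6,\ h_7-h_2,\ h_7-h_3\}\,.
\]
Since $2h_7-h_1-h_6=h_2+(h_4-h_3)$, it follows from \eqref{eq:known} that $\G_B\subset S_A$. Thus $S_{A,B}=S_A\cong S$. By Lemma~\ref{lem:chart}, the normal variety $X(S)$ is an open subset of its Jacobian blowup, and therefore of its normalized Jacobian blowup.

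Suppose now that $\operatorname{char}\K=2$. Let $S$ be generated by the columns $h_1,\dots,h_7$ of
\[
\left[\begin{array}{rrrrrrr}
1&0&1&0&0&1&0\\
0&1&1&0&2&1&1\\
0&0&2&0&2&1&1\\
0&0&0&1&1&0&1
\end{array}\right],
\]
and let $A=\{h_1,h_2,h_4,h_7\}$. By \cite[Section~2]{CDLL4}, the variety $X(S)$ is normal and singular, the saturation of $S_A$ is isomorphic to $S$, and $S_A$ contains $h_6-h_1$, $h_6-h_4$ and $h_6-h_7$. The $2\times2$ minors $\rho_{il}$ of
\[
\left[\begin{array}{cccc}x_4&x_7&x_1&x_6\\x_7&x_5&x_6&x_2x_3\end{array}\right]
\]
vanish on $X(S)$. The ring they define is $D[x_2,x_3]/(x_2x_3-f)$, where $D$ is the three-dimensional coordinate ring of a rational normal scroll and $0\neq f\in D$. This is a domain of dimension four, so the minors generate the ideal of $X(S)$.

Let $(c_1,c_2,c_3,c_4)=(h_4,h_7,h_1,h_6)$. Then $\deg\rho_{il}=c_i+c_l+h_7-h_4$, and $\bar\rho_{il}=\bar\rho_{1l}-\bar\rho_{1i}$ for $1<i<l$. For $B=\{\rho_{12},\rho_{13},\rho_{14}\}$, the nonzero elements of $\G_B$ are
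\[
c_2-c_1=h_6-h_1\,,\qquad c_3-c_1=h_6-h_7\,,\qquad c_4-c_1=h_6-h_4\,.
\]
Again $S_{A,B}=S_A$, and the normalization of this chart is isomorphic to $X(S)$. \qed

\begin{remark}
In characteristic zero, the variety of $(iii)$ reappears as an open subset after a Nash blowup, after a Jacobian blowup, and after normalization. No sequence of these three operations, in any order, resolves it.
\end{remark}

\section{Remarks on the remaining cases}\label{sec:remarks}

The growth in $(i)$ has a simple source. The surface $Y(a,b)$ is a double cover of a plane, and differentiation lowers $a$ and $b$ by a bounded amount. It also replaces the single generator $w$ by several. The equations among these force the next Jacobian blowup to blow up the origin of the plane, which adds the two exponents. For large $a$ and $b$ the addition wins. The Nash blowup does not see these equations, while normalization reduces the exponents modulo $2$. In fact, normalization removes the phenomenon for all toric surfaces.

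\begin{proposition}
Over an algebraically closed field of characteristic zero, every normal toric surface is resolved by finitely many normalized Jacobian blowups.
\end{proposition}

\begin{proof}
Let $\sigma$ be a singular two-dimensional cone. Let $\Sigma(\sigma)$ be the fan obtained from its minimal resolution by inserting the sum of the primitive generators of each two adjacent interior rays. We claim that the surface of $\Sigma(\sigma)$ dominates the Jacobian blowup.

Let $h_0,\dots,h_e$ be the Hilbert basis of $\sigma^\vee$, with $h_{l-1}+h_{l+1}=a_lh_l$ and $a_l\geq2$. For $0<l<e$, consider the lattice points of $\sigma$ with value $1$ on $h_l$ and values $1,\dots,a_l-1$ on $h_{l-1}$. They span consecutive interior rays of the minimal resolution. It follows that $h_{l\pm1}-h_l$ and $h_{l+1}-h_{l-1}$ vanish on rays of $\Sigma(\sigma)$. So they have constant sign on each maximal cone $\tau$ of $\Sigma(\sigma)$.

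Fix $\tau$, and choose $h_i$ with the least value at an interior point of $\tau$. Reversing the numbering if necessary, we may assume that $i<e$, and that $h_{i-1}-h_{i+1}\in\tau^\vee$ if $i>0$. From $h_{l+1}-h_l=h_l-h_{l-1}+(a_l-2)h_l$ we get
\begin{equation}\label{eq:outward}
h_p-h_l\in\tau^\vee\qquad\text{whenever}\quad i\leq l\leq p\quad\text{or}\quad p\leq l\leq i\,.
\end{equation}
In particular $\G_A\subset\tau^\vee$ for $A=\{h_i,h_{i+1}\}$.

By \cite{Rie}, the ideal of the surface is generated by the binomials
\[
\rho_{pq}=x_px_q-x_{p+1}x_{q-1}\prod_{p<l<q}x_l^{a_l-2}\,,\qquad q\geq p+2\,,
\]
of degree $h_p+h_q$. Let $B$ consist of those with $p=i$ or $q=i$, together with $\rho_{i-1,i+1}$ if $i>0$. By triangularity and a dimension count, the members of $B$ supported in an interval of indices containing $i$ form a basis of the symbols supported in that interval. Hence every element of $\G_B$ is a sum of two vectors of the form \eqref{eq:outward}. Thus $S_{A,B}\subset\tau^\vee$, which proves the claim.

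Now let $\sigma'\subseteq\sigma$ be a singular cone spanned by two rays of $\Sigma(\sigma)$. The rays of the minimal resolution of $\sigma$ that are interior to $\sigma'$ subdivide it into regular cones, and the corresponding curves have self-intersection at most $-2$. So they give the minimal resolution of $\sigma'$, and every ray of $\Sigma(\sigma')$ is a ray of $\Sigma(\sigma)$. By induction, $\Sigma(\sigma)$ refines the fans of all the iterated normalized Jacobian blowups. The sequence therefore stabilizes. At that point the Jacobian ideal is invertible, and the surface is smooth by Nobile's theorem.
\end{proof}

For the non-normalized Jacobian blowup in characteristic zero, the question of dimensions is thus settled: it resolves all varieties of dimension $d$ if and only if $d\leq1$. We make no claim about $A_n$ for $n\leq8$. For the normalized Jacobian blowup we leave open non-toric surfaces, threefolds, and characteristic three. Our results also do not decide the cases of the Nash blowup conjecture itself that were left open in \cite{CDLL3,CDLLc}, among them the normalized Nash blowup of toric threefolds.

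\end{document}
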